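\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\def\dist{{\rm dist}}
\def\vol{{\rm vol}}
\def\Cap{{\rm cap}}
\def\mcA{\mathcal{A}}
\def\mcC{\mathcal{C}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcG{\mathcal{G}}
\def\mcI{\mathcal{I}}
\def\mcL{\mathcal{L}}
\def\mcW{\mathcal{W}}
\def\convp{\stackrel{{\rm p}}{\longrightarrow}}

\begin{document} \parskip=5pt plus1pt minus1pt \parindent=0pt
\title{The susceptibility of the frog model is concentrated on vertex-transitive graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An epidemic carried by random walks is considered. Each vertex of a finite graph holds a Poisson number of sleeping particles. A woken particle walks for a fixed number of steps, its lifespan, and wakes the particles at every vertex it visits. The susceptibility of the graph is the least lifespan for which all vertices are visited. Benjamini, Fontes, Hermon and Machado conjectured that on vertex-transitive graphs the susceptibility is concentrated around its mean. We prove this for all vertex-transitive graphs of bounded degree, for every fixed particle density and for a range of densities depending on the size of the graph. When the Green function of the walk is slowly varying we also find the exact asymptotics, previously known among such graphs only for tori. The proofs are based on susceptibility sets.
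\end{abstract}

{\it MSC2020 subject classifications:} Primary 60K35, 92D30; secondary 05C81, 60J10.

\section{Introduction}

The final outcome of an SIR epidemic is described by a random directed graph, with an edge from $i$ to $j$ if $i$ would infect $j$. In many models the edges leaving an individual are dependent, which makes the forward spread hard to follow. Ball, Britton and Neal~\cite{BBN}, building on Ball and Neal~\cite{BN02}, treat a population with overlapping households and workplaces by looking backwards. The \emph{susceptibility set} of an individual consists of those who would infect it, directly or through a chain. Its law stays tractable in spite of the dependence, and the final outcome is found by showing that a large susceptibility set must meet a large infectious clump. We apply this idea to a model in which the dependence is much stronger.

In the \emph{frog model} the contacts of an infective are the vertices on a random walk path. Hermon~\cite{Her} and Benjamini et al.~\cite{BFHM} studied the model on a finite graph, and in particular the least lifespan $S$ of an infective for which the whole graph is infected. They call $S$ the \emph{susceptibility} of the graph. (The clash with the term above is accidental.) Hermon~\cite{Her} proved general lower bounds, and found the order of $S$ on regular trees and its asymptotics on complete graphs. Benjamini et al.~\cite{BFHM} found its order on cycles and regular expanders, and its asymptotics on tori of dimension at least two. More recent work on finite lifespans, such as Angel et al.~\cite{ADHS} and M\"onch and Klippel~\cite{MK}, concerns the phase transition on infinite graphs.

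Both~\cite{Her} and~\cite{BFHM} conjecture that $S/\E[S]\to1$ in probability along every sequence of finite connected vertex-transitive graphs of diverging size; see Conjecture 2.7 in the arXiv version of~\cite{BFHM}. To our knowledge this has been proved only for complete graphs and for tori of dimension at least two. In the present paper we prove it for all sequences of bounded degree, over a range of particle densities that includes every fixed density.

There are two regimes, according to whether or not the Green function of the walk is slowly varying at the relevant time scale. In the first, the last obstacle to complete infection is a vertex that no particle visits, and we compute $S$ asymptotically. The main step is to show that a susceptibility set contains a component of a barely supercritical \emph{undirected} random graph. In the second regime, which includes the cycle, the epidemic may also be stopped at a bottleneck, and we prove concentration without identifying the limit. The difficulty here is that lengthening lives is not the same as adding independent particles, because the particles near a bottleneck are atypical. Conditioning on a susceptibility set describes them exactly.

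Several other ingredients are borrowed. The coupling by thresholds is in the spirit of Sellke~\cite{Sel}, Kuulasmaa~\cite{Kuu} and Kempe et al.~\cite{KKT}. Merging components by sprinkling goes back to Ajtai et al.~\cite{AKS}, and was used for interacting walks by Benjamini and Hermon~\cite{BH}. Lemma~\ref{lem:cut} adapts the atom argument of Mader~\cite{Mad}. Our lower bound is a variant of that in~\cite{Her}, and the plan of waking most particles first and then covering the graph with them follows the treatment of tori in~\cite{BFHM}. The one deep external input is a theorem of Tessera and Tointon~\cite{TT} on volume growth.

The paper is organised as follows. Sections~\ref{sec-model} and~\ref{sec-main} give the model and the results, and Section~\ref{sec-ill} gives examples. Section~\ref{sec-common} contains the estimates that are common to the two regimes, which are then treated in Sections~\ref{sec-slow} and~\ref{sec-notslow}. Section~\ref{sec-disc} lists what remains open.

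\section{The frog model on a vertex-transitive graph}\label{sec-model}

\subsection{The graph}
Fix $d\ge2$. Let $G=G_n$ be a connected, simple, vertex-transitive graph of degree $d$, with vertex set $V$, $|V|=n$, and a distinguished vertex $o$. Limits are taken as $n\to\infty$ along a sequence of such graphs. Sequences of bounded degree reduce to this case by passing to subsequences.

Let $P$ be the transition matrix of simple random walk $(X_j)$ on $G$. It is symmetric. Put
\[
p_j(x,y)=P^j(x,y),\qquad g_m(x,y)=\sum_{j=0}^m p_j(x,y),\qquad \kappa_m=g_m(x,x).
\]

\subsection{The epidemic on the graph}
Each vertex holds an independent ${\rm Po}(\lambda)$ number of particles, and one further particle is planted at $o$. Every particle has its own independent simple random walk, started at its vertex. For a lifespan $\tau$ and a set $U\subseteq V$, the \emph{epidemic started from $U$} visits the smallest set that contains $U$ and contains the first $\tau$ steps of every non-planted particle starting in it. The frog model is the epidemic started from the vertices visited by the planted particle up to time $\tau$. The susceptibility $S=S_n$ is the least $\tau$ for which the frog model visits all of $V$.

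The susceptibility set $\mcI(v)$ is the set of vertices $x$ such that the epidemic started from $\{x\}$ visits $v$. Thus the epidemic started from $U$ visits $v$ if and only if $U\cap\mcI(v)\ne\emptyset$. We often split the particles into independent \emph{layers} whose densities add up to $\lambda$.

\subsection{Parametrization}
Throughout, $\lambda=\lambda_n$ satisfies
\begin{equation}\label{eq:range}
n^{-o(1)}\le\lambda=o(\log n).
\end{equation}
Write $N_m=m/\kappa_m$ and define
\[
t=t_n=\min\{m\ge1:\lambda N_m\ge\log n\},\qquad N=N_t.
\]
Since $\kappa_m\ge1$ we have $t\to\infty$. Since $\kappa_m$ is increasing, $\lambda N\sim\log n$.

\subsection{Notation}
We write $T_Y$ for the hitting time of $Y\subseteq V$, allowing time $0$, and put
\[
\Cap_m(Y)=\sum_x\P_x(T_Y\le m),\qquad h_m=\Cap_m(\{v\}),\qquad L_s=\frac1s\sum_{j=s}^{2s-1}P^j.
\]
The ball of radius $\rho$ about $x$ is $B(x,\rho)$, and $\vol(\rho)$ is its size. Norms and inner products are taken with counting measure, and $\mcE(\phi)=\langle\phi,(I-P)\phi\rangle$. A kernel evaluated at a set is summed over that set, and a particle used as an argument stands for its starting vertex. Positive constants $c,C$ may depend on $d$ and may change from line to line. We abbreviate ``with probability tending to one'' to whp.

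We use the Chernoff bounds for a sum $Z$ of independent terms in $[0,w]$, or the sum of a $[0,w]$-valued function over a Poisson process. If $Z$ has mean $m$, then $\P(|Z-m|>\eta m)\le2\re^{-\eta^2m/(3w)}$ for $\eta\le1$, and $\P(Z\ge z)\le(\re m/z)^{z/w}$ for $z\ge m$.

\section{Main Results}\label{sec-main}

The first result is the concentration of the susceptibility.

\begin{theorem}\label{thm-conc}
Let $(G_n)$ be any sequence of connected vertex-transitive graphs of bounded degree. Suppose that $\exp(-o(\sqrt{\log n}))\le\lambda=o(\log n)$. Then
\[
\frac{S_n}{\E[S_n]}\convp1\quad\text{as }n\to\infty.
\]
\end{theorem}

The second result identifies the limit. We say that the Green function is \emph{slowly varying} if
\begin{equation}\label{eq:slow}
\kappa_{\lfloor\delta t\rfloor}/\kappa_t\to1\quad\text{for every }\delta\in(0,1).
\end{equation}

\begin{theorem}\label{thm-sharp}
Suppose that~\eqref{eq:range} and~\eqref{eq:slow} hold. Then $S_n/t_n\convp1$ and $\E[S_n]/t_n\to1$.
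\end{theorem}

\begin{remark}
The conjecture in~\cite{Her,BFHM} is stated for arbitrary degrees and for all $\lambda\gg1/n$. We do not prove it for unbounded degrees, or for densities outside the ranges above.
\end{remark}

\section{Illustrations}\label{sec-ill}

On tori of fixed dimension, $t$ is smaller than the side length, so $\kappa_t$ is the same as on the lattice. In dimension at least three it converges, and in dimension two $\kappa_m\sim\pi^{-1}\log m$. Hence~\eqref{eq:slow} holds, and Theorem~\ref{thm-sharp} recovers the asymptotics of~\cite{BFHM} in the range~\eqref{eq:range}.

Suppose that the spectral gap of $G_n$ is at least $\gamma>0$. Summing $p_{2j}+p_{2j+1}$ with the spectral theorem gives $\kappa_t-\kappa_{2i}\le p_{2i}(o,o)/\gamma+Ct/n$ for $2i\le t$. Lemma~\ref{lem:growth} below then gives~\eqref{eq:slow}. So $S_n\sim\kappa_t\lambda^{-1}\log n$ on transitive expanders, where only the order was known. If also the girth diverges, then $\kappa_t\to(d-1)/(d-2)$.

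On the cycle $\kappa_m\sim\sqrt{2m/\pi}$, so~\eqref{eq:slow} fails. Theorem~\ref{thm-conc} covers this case, and also all intermediate ones, such as the product of a cycle with a transitive graph of slowly growing size.

\section{Derivations common to both regimes}\label{sec-common}

\subsection{Introduction}
Section~\ref{subsec-rw} collects random walk estimates. In Section~\ref{subsec-clump} we show that the epidemic started from a large set reaches any set of large capacity. In Section~\ref{subsec-order} we deduce that $S$ is of order $t$ and that $S/t$ is uniformly integrable.

\subsection{Random walk estimates}\label{subsec-rw}
By the Markov property, any $m+1$ consecutive terms $p_j(x,y)$ sum to at most $\kappa_m$. In particular $L_s(x,y)\le1/N_s$. Stopping the walk at its first visit to $Y$ from time $a$ onwards gives
\begin{equation}\label{eq:hit}
\sum_{j=a}^mp_j(x,Y)\le\P_x(T_Y\le m)\max_{y\in Y}g_{m-a}(y,Y),
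\end{equation}
also when $Y$ is counted with multiplicities. Summing over $x$ gives the first of the bounds
\begin{equation}\label{eq:cap}
\Cap_m(Y)\ge\frac{(m+1)|Y|}{\max_{y\in Y}g_m(y,Y)},\qquad h_m\le\frac{m+m'+1}{\kappa_{m'}}.
\end{equation}
The second follows by summing $g_{m+m'}(x,v)\ge\P_x(T_v\le m)\kappa_{m'}$ over $x$.

The Cauchy--Schwarz inequality and the spectral theorem show that
\begin{equation}\label{eq:even}
p_j(x,y)\le p_{2i}(o,o)\quad\text{whenever }2i\le j.
\end{equation}
Let $\Gamma_s=(I+s(I-P))^{-1}=(s+1)^{-1}\sum_{j}(s/(s+1))^jP^j$. Grouping the terms in blocks of $s+1$ gives $1/(6N_s)\le\Gamma_s(x,x)\le2/N_s$. By Cauchy--Schwarz, every $\phi:V\to\mathbb R$ therefore satisfies
\begin{equation}\label{eq:sob}
\phi(x)^2\le\frac2{N_s}\left(\|\phi\|^2+s\mcE(\phi)\right).
\end{equation}

\begin{lemma}\label{lem:growth}
For all integers $J,s\ge1$, we have $N_{J^2s}\ge c\min(JN_s,n)$. In particular, $t\le C(\lambda^{-1}\log n)^2=n^{o(1)}$.
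\end{lemma}
\begin{proof}
Let $m=J^2s$ and $\phi=\Gamma_m(o,\cdot)/\Gamma_m(o,o)$. Then $\phi(o)=1$ and $\|\phi\|^2+m\mcE(\phi)=1/\Gamma_m(o,o)\le6N_m$. If $\phi\ge1/2$ everywhere, then $n\le24N_m$.

Otherwise, for $0\le i<J$, let $\phi_i$ be the function $2J(\phi-1/2)-i$ truncated to $[0,1]$. It takes both the values $0$ and $1$. If it takes a value in $[1/3,2/3]$, apply~\eqref{eq:sob} to $\min(\phi_i,1-\phi_i)$. If not, it changes by at least $1/3$ along some edge, so $\mcE(\phi_i)\ge1/(9d)$. In both cases
\[
|\{0<\phi_i<1\}|+s\mcE(\phi_i)\ge N_s/(18d).
\]
The sets on the left are disjoint and $\phi>1/2$ on them. Also $\sum_i\mcE(\phi_i)\le4J^2\mcE(\phi)$. Summing over $i$ gives $24N_m\ge JN_s/(18d)$. The bound on $t$ follows by taking $s=1$, since $N_1=1$.
\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $L_s(x,y)\le1/M$ for all $x,y$, where $M\ge8$. Then for every $D\subseteq V$,
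\[
L_s(D,D^c)\ge\frac1{16d}\min(|D|,|D^c|,M).
\]
\end{lemma}
\begin{proof}
Write $\Phi(B)=L_s(B,B^c)$ and $h=\min(|D|,|D^c|,\lfloor M/4\rfloor)$. We may assume $h\ge1$, and it suffices to show $\Phi(D)\ge h/(2d)$. Among the sets with $h\le|B|\le n-h$ that minimise $\Phi$, choose $B$ of least size, so that $|B|\le n/2$. If $|B|\le2h$, then $\Phi(B)\ge|B|(1-|B|/M)\ge h/2$.

Suppose that $|B|>2h$. Let $B'\neq B$ be the image of $B$ under an automorphism, and suppose that $B\cap B'\ne\emptyset$. Every cut function satisfies
\[
\Phi(B\cap B')+\Phi(B\cup B')\le\Phi(B)+\Phi(B'),\qquad\Phi(B\setminus B')+\Phi(B'\setminus B)\le\Phi(B)+\Phi(B').
\]
If $|B\cap B'|\ge h$, then both sets on the left of the first inequality have size in $[h,n-h]$. Otherwise this is true for the second inequality. Either way there is a smaller minimiser, a contradiction.

Hence any automorphism that maps one vertex of $B$ to another fixes $B$. Some vertex of $B$ has a neighbour outside $B$, so all do, and $P(B,B^c)\ge|B|/d$. Finally, $1-s^{-1}\sum_{j=s}^{2s-1}z^j\ge(1-z)/4$ on $[-1,1]$, because the average is at most $z$ for $z\ge0$ and at most $1/2$ for $z<0$. By the spectral theorem, $\Phi(B)\ge P(B,B^c)/4\ge h/(2d)$.
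\end{proof}

\begin{lemma}\label{lem:start}
Let $s,J\ge1$ be integers.

(a) In $s$ steps a walk visits at least $N_s/(8J)$ vertices, with probability at least $1-2^{-J}$.

(b) Fix $A\ge1$ and suppose that $L_s(x,y)\le1/M$ for all $x,y$. The frog model with density $\mu$ and lifespan $2s$ visits at least $\min(M/10,AN_s)$ vertices, with probability at least $1-C_A\re^{-c\sqrt{\mu N_s}}$.
\end{lemma}
\begin{proof}
(a) In a window of $m$ consecutive times, the sum of the squared numbers of visits to the vertices has mean at most $2m\kappa_m$. By the Markov and Cauchy--Schwarz inequalities, at least $m/(4\kappa_m)$ vertices are visited in the window with probability at least $1/2$, whatever the past. Use $J$ windows of length $\lfloor s/J\rfloor$. The claim is trivial if $J>s$.

(b) Take $J=\lceil\sqrt{\mu N_s}\rceil$ in (a). Then the planted particle wakes at least $c\sqrt{\mu N_s}$ particles, except with probability $C\re^{-c\sqrt{\mu N_s}}$. Reveal their walks in turn, and let $R$ be the set visited so far. Suppose that $|R|<M/10$, and consider the next walk during the times $s,\dots,2s-1$. It spends at most $s/2$ of them in $R$ with probability at least $4/5$. Its squared numbers of visits sum to at most $8s\kappa_s$ with probability at least $3/4$. So with probability at least $1/2$ it adds $N_s/32$ vertices to $R$, and $\lceil32A\rceil$ such successes are enough.
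\end{proof}

\subsection{Clumps and susceptibility sets}\label{subsec-clump}

\begin{proposition}\label{prop-connect}
For each integer $b\ge1000$ there is a constant $C_b$ such that the following holds for large $n$. Let $s\ge1$, $\tau=(b+1)s$, $0<\mu\le\log n$ and $R,Y\subseteq V$. Suppose that $L_s(x,y)\le1/M$ for all $x,y$, and that
\[
\mu\min\{M,|R|,\Cap_\tau(Y)\}\ge C_b\log n,\qquad\mu bN_s\log(b/300)\ge2000\log n.
\]
Then the epidemic with density $\mu$ and lifespan $\tau$, started from $R$, visits $Y$ with probability at least $1-n^{-10}$.
\end{proposition}

\begin{proof}
Let $k=\lceil C'\log n\rceil$ and $C_b=1000C'$, where $C'$ is large in terms of $b$ and $d$. Call an event negligible if it has probability $O(n^{-12})$. Let $\Pi$ be the set of particles, $L=L_s$, $f_\pi=\P_\pi(T_Y\le\tau)$ and
\[
K=\frac1{bs}\sum_{j=s}^{\tau-1}P^j=\frac1b\sum_{i=0}^{b-1}P^{is}L.
\]
The entries of $K$ are at most $1/M$. Also $K\ge L^2/b$ and $K\ge L^3/b$ entrywise.

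By the Chernoff bounds, outside a negligible event, for all $x\in V$,
\begin{equation}\label{eq:env}
0.999\mu\le L(x,\Pi)\le1.001\mu,\qquad g_{s-1}(x,\Pi)\le0.01\mu bs.
\end{equation}
The first pair of bounds then holds for $K$ too. We may also assume that $|\Pi|\le n^2$, that at least $k$ particles start in $R$, and that $\sum_\pi f_\pi\ge\mu\Cap_\tau(Y)/2$. Condition on starting positions with these properties.

\emph{Step 1: an undirected graph.} Define a multigraph $H$ on $\Pi\cup\{*\}$. Independently, join distinct particles $\pi,\pi'$ by ${\rm Po}(1.1K(\pi,\pi')/\mu)$ edges, and join $\pi$ to $*$ by ${\rm Po}(0.01f_\pi)$ edges. Let $\mcC$ be the set of particles in the component of $*$.

Call $\mcA\subseteq\Pi$ \emph{sparse} if $K(y,\mcA)\le0.88\mu$ for all $y$. Orient the edges between particles by fair coins. Let $\mcA_1$ be the set of particles with an incoming edge, and $\mcA_2$ the set of those with an outgoing edge or an edge to $*$. Each of these sets contains the particles independently, with probabilities at most $1-\re^{-0.5606}<0.43$. So, outside a negligible event, $K(y,\mcA_i)\le0.44\mu$ for all $y$ and $i=1,2$. Then $\mcC\subseteq\mcA_1\cup\mcA_2$ is sparse.

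\emph{Step 2: comparison with the susceptibility set.} Let $F_\pi(\mcA)$ be the probability that the walk of $\pi$ visits $Y$, or the starting point of a member of $\mcA$, by time $\tau$. If $\mcA$ is sparse, then $g_{bs-1}(y,\mcA)\le0.89\mu bs$ by~\eqref{eq:env}. So~\eqref{eq:hit} gives $F_\pi(\mcA)\ge K(\pi,\mcA)/(0.89\mu)$. Also $F_\pi(\mcA)\ge f_\pi$. Taking a convex combination,
\begin{equation}\label{eq:dom}
F_\pi(\mcA)\ge0.01f_\pi+1.1K(\pi,\mcA)/\mu\ge F^H_\pi(\mcA):=1-\exp\left(-0.01f_\pi-1.1K(\pi,\mcA)/\mu\right).
\end{equation}

Let $\mcA^{(0)}=\emptyset$, and let $\mcA^{(i+1)}$ be the set of particles that visit $Y$ or the starting point of a member of $\mcA^{(i)}$. Waking any member of $\bigcup_i\mcA^{(i)}$ leads to a visit to $Y$. Given the first $i$ of these sets, the walks of the remaining particles are independent, and each is conditioned only to avoid the previous target. Hence the sequence has the law of the recursion
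\[
\mcA^{(i+1)}=\mcA^{(i)}\cup\{\pi:U_\pi\le F_\pi(\mcA^{(i)})\},
\]
where the $U_\pi$ are independent and uniform on $[0,1]$. The breadth-first exploration of $\mcC$ has the law of the same recursion with $F^H$ in place of $F$.

Use the same $U_\pi$ for both. If $\mcC$ is sparse, so are its subsets, and induction with~\eqref{eq:dom} gives $\mcC\subseteq\bigcup_i\mcA^{(i)}$. It remains to show that $\mcC$ contains a particle starting in $R$, outside a negligible event.

\emph{Step 3: large clumps.} Split the edges between particles into independent graphs $H_1$ and $H_2$, with the factor $1.1$ replaced by $1.05$ and $0.05$ respectively. Put $m=k/200$. A \emph{large clump} is a component of $H_1$ with more than $m$ particles. Let $\mcL$ be the union of the large clumps. We claim that
\begin{equation}\label{eq:meet}
\P(\mcA\cap\mcL=\emptyset)\le\re^{-k/5000}\quad\text{for every fixed $\mcA$ with }|\mcA|\ge k.
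\end{equation}
Explore the components of the members of $\mcA$ one after another, for $k$ steps. In step $i$, reveal the $Z_i$ undiscovered neighbours of one particle. Stop if the current component exceeds size $m$. Before stopping, at most $2k\le\mu M/100$ particles have been discovered. So, given the past, $Z_i$ is a sum of independent indicators with total mean at least $1.03$, and
\[
\E[\re^{-0.02(Z_i-1)}\mid\text{past}]\le\exp\left(0.02-1.03(1-\re^{-0.02})\right)\le\re^{-0.0003}.
\]
If $\mcA\cap\mcL=\emptyset$, the exploration is not stopped and $\sum_{i\le k}(Z_i-1)\le m$. This has probability at most $\re^{0.02m-0.0003k}$, which proves~\eqref{eq:meet}.

Next let $\theta=1/40000$. Fix $x$, and form $\mcA$ by including each $\pi$ independently with probability $2kL(x,\pi)/\mu\le0.01$. Then $\P(|\mcA|<k)\le\re^{-k/5}$. On the event $L(x,\mcL)<\theta\mu$, the set $\mcA$ misses $\mcL$ with conditional probability at least $\re^{-4\theta k}$. By~\eqref{eq:meet}, this event has probability at most $2\re^{-k/10000}$. So, outside a negligible event,
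\begin{equation}\label{eq:dense}
L(x,\mcL)\ge\theta\mu\quad\text{for all }x.
\end{equation}

\emph{Step 4: merging the clumps.} Assume~\eqref{eq:dense}. Partition $\mcL$ into two non-empty unions of large clumps, $\mcA$ and $\mcA'$. Put $\phi=L(\cdot,\mcA)/\mu$ and $\phi'=L(\cdot,\mcA')/\mu$. Then $\theta\le\phi+\phi'\le2$, and each function has sum more than $m/\mu$. The mean number of $H_2$-edges between $\mcA$ and $\mcA'$ is at least
\[
\frac{0.05\mu}b\max\left(\langle\phi,\phi'\rangle,\langle\phi,L\phi'\rangle\right).
\]
Let $D=\{\phi\ge\phi'\}$. If $\sum_D\phi'+\sum_{D^c}\phi\ge m/(2\mu)$, then $\langle\phi,\phi'\rangle\ge\theta m/(4\mu)$. Otherwise $|D|,|D^c|\ge m/(4\mu)$, and Lemma~\ref{lem:cut} gives $\langle\phi,L\phi'\rangle\ge\theta^2L(D,D^c)/4\ge cm/\mu$. In both cases the mean number of edges is at least $ck/b$, which exceeds $\lceil40\log n\rceil$ for large $C'$.

Split $H_2$ into $\lceil40\log n\rceil$ independent rounds of equal intensity. Suppose that the large clumps currently form $J\ge2$ conn classes under the relation of being connected. In the next round each class is joined to another with probability at least $1-1/\re$. The number of classes falls by at least half the number so joined. Hence the mean of $J-1$ is multiplied by at most $0.7$ in each round. As $J\le n^2$ initially, $\mcL$ lies in one component of $H$, outside a negligible event.

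Finally, $*$ has at least $k$ neighbours outside a negligible event, and they are independent of $H_1$. By~\eqref{eq:meet}, both this set and the set of particles starting in $R$ meet $\mcL$, outside a negligible event.
\end{proof}

\subsection{The order of the susceptibility}\label{subsec-order}

\begin{lemma}\label{lem:order}
(a) Suppose that $m=n^{o(1)}$ and $\lambda h_m\le(1-\epsilon)\log n$ for a fixed $\epsilon>0$. Then $S>m$ whp.

(b) There are constants $a\in(0,1)$ and $A\ge2$ such that $at<S\le(A-1)t$ whp, and $\E[S1_{\{S>At\}}]=o(t)$.
\end{lemma}
\begin{proof}
(a) Let $Z$ be the number of vertices that no non-planted walk visits by time $m$, whether or not its particle is woken. Then $\E[Z]=n\re^{-\lambda h_m}\ge n^\epsilon$. Put $h(u,v)=\sum_x\P_x(T_u\le m,T_v\le m)$. Then $h(u,v)\le h_m$ and $\sum_vh(u,v)\le(m+1)h_m$. By convexity,
\[
\frac{{\rm var}(Z)}{\E[Z]^2}=\frac1n\sum_v\left(\re^{\lambda h(o,v)}-1\right)\le\frac{(m+1)\re^{\lambda h_m}}n\to0.
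\]
So $Z>m+1$ whp, and the planted particle cannot visit all these vertices.

(b) Let $J$ be a large constant and $m=\lfloor(t-1)/J^2\rfloor$. Since $N_{J^2m}\le N=o(n)$, Lemma~\ref{lem:growth} and~\eqref{eq:cap} give $h_m\le3N_m\le N/2$. The lower bound follows from (a).

Now let $s$ satisfy $\lambda N_s\ge C\log n$ with $C$ large, and use two layers of density $\lambda/2$. By Lemma~\ref{lem:start}(b), the first layer visits a set $R$ of size at least $N_s/10$, except with probability $C\re^{-c\sqrt{\lambda N_s}}$. Apply Proposition~\ref{prop-connect} to the second layer, with $b=1000$, $M=N_s$ and $Y=\{v\}$, noting that $h_s\ge N_s$. A union bound over $v$ gives
\[
\P(S>1001s)\le C\re^{-c\sqrt{\lambda N_s}}+n^{-9}.
\]
By Lemma~\ref{lem:growth} we may take $s=J^2t$, which gives $\P(S>(A-1)t)\le C\re^{-c\sqrt{\log n}}$. We may also take $s=t\lceil\log n\rceil^4$, which gives $\P(S>Ct\log^4n)\le2n^{-9}$.

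Finally, $S$ is at most the cover time of the planted walk. That time has mean at most $dn^2$ from any start~\cite{AKLLR}, so its second moment is $O(n^4)$. By Cauchy--Schwarz,
\[
\E[S1_{\{S>At\}}]\le Ct(\log n)^4\re^{-c\sqrt{\log n}}+Cn^2n^{-9/2}=o(t).\qedhere
\]
\end{proof}

\section{Derivations and proofs when the Green function is slowly varying}\label{sec-slow}

\subsection{Introduction}
We assume~\eqref{eq:slow} and prove Theorem~\ref{thm-sharp}. Soon after time $t$, the susceptibility set of every vertex contains many well-separated points. These form a set of large capacity, which a thin layer of particles reaches by Proposition~\ref{prop-connect}.

\subsection{Proof of Theorem~\ref{thm-sharp}}
Write $\kappa=\kappa_t$ and fix $\delta\in(0,1)$. Averaging~\eqref{eq:even} over $\delta t/4<2i\le\delta t/2$ gives
\begin{equation}\label{eq:late}
\max_{j\ge\delta t}\max_{x,y}p_j(x,y)\le\frac{C(\kappa-\kappa_{\lfloor\delta t/4\rfloor})}{\delta t}=o(1/N).
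\end{equation}
Hence $\kappa_{\lfloor\alpha t\rfloor}\sim\kappa$ for every $\alpha>0$. Using~\eqref{eq:cap} with $m'=\lfloor\delta t\rfloor$ and $\delta$ small, we get $h_{\lfloor\alpha t\rfloor}\sim\alpha N$. By Lemma~\ref{lem:order}(a), $S>\lfloor\alpha t\rfloor$ whp for every $\alpha<1$.

For the upper bound, fix $\epsilon\in(0,1/8)$ and take the lifespan $u=\lfloor(1+4\epsilon)t\rfloor$. Use layers $0$, $1$ and $2$, of densities $\mu$, $\mu$ and $(1-2\epsilon)\lambda$, where $\mu=\epsilon\lambda$. Choose $b\ge1000$ with $\epsilon\log(b/300)\ge3000$, and put $s=\lfloor t/(b+1)\rfloor$, $\tau=(b+1)s$ and $1/M=\max L_s$. Then $\mu bN_s\log(b/300)\ge2000\log n$ for large $n$, and $M/N\to\infty$ by~\eqref{eq:late}. By Lemma~\ref{lem:start}(b) with a large constant, whp layer $0$ visits a set $R$ with $\mu|R|\ge C_b\log n$.

Fix an integer $k\ge\max(2,3C_b/\epsilon)$. Call $y$ and $z$ \emph{close} if $g_\tau(y,z)>\kappa/k$. Every vertex is close to itself. By~\eqref{eq:late}, $g_\tau\le g_{\lfloor\delta t\rfloor}+o(\kappa)$, so at most $2k(\delta t+1)/\kappa$ vertices are close to a given one. As $\delta$ is arbitrary, this number is $o(N)$.

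Fix $v$. The starting points of the layer-$2$ particles that visit $v$ by time $u$ form a Poisson process. Its intensity is at most $\lambda$ at each vertex, and its total mass is
\[
(1-2\epsilon)\lambda h_u\ge(1+\epsilon)\log n
\]
for large $n$. Scan these points in the order of independent uniform labels, and accept a point if it is not close to one accepted earlier. Until $k$ points have been accepted, the excluded vertices carry mass $o(\log n)$. So we obtain a set $Y_v$ of $k$ accepted points, except with probability at most
\[
\P\left({\rm Po}((1+\epsilon/2)\log n)<k\right)=o(1/n).
\]
We have $g_\tau(y,Y_v)\le2\kappa$ for $y\in Y_v$. So~\eqref{eq:cap} gives $\mu\Cap_\tau(Y_v)\ge\mu k\tau/(2\kappa)\ge C_b\log n$ for large $n$.

The sets $R$ and $Y_v$ are independent of layer $1$. By Proposition~\ref{prop-connect}, that layer carries the epidemic from $R$ to $Y_v$ except with probability $n^{-10}$, and then $v$ is visited. A union bound over $v$ shows that $S\le u$ whp. Thus $S/t\convp1$, and $\E[S]/t\to1$ by Lemma~\ref{lem:order}(b). \qed

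\section{Derivations and proofs when the Green function is not slowly varying}\label{sec-notslow}

\subsection{Introduction and overview}
In this section $\lambda\ge\exp(-o(\sqrt{\log n}))$, so that $t=\exp(o(\sqrt{\log n}))$ by Lemma~\ref{lem:growth}. Until the end of Section~\ref{subsec-final}, we assume that for some fixed $\delta\in(0,1)$,
\begin{equation}\label{eq:notslow}
\kappa_{\lfloor\delta t\rfloor}\le(1-\delta)\kappa_t.
\end{equation}
Take $a$ and $A$ from Lemma~\ref{lem:order}, and fix $\epsilon\in(0,1/4)$. Constants may now depend on $d,\delta,a,A$ and $\epsilon$.

Under~\eqref{eq:notslow}, a walk hits any given vertex at distance of order $\sqrt t$ with probability bounded below (Section~\ref{subsec-cells}). Consequently half of the particles suffice to spread the epidemic everywhere, except in some small regions (Section~\ref{subsec-regions}). Given that half, the regions behave independently. A susceptibility set argument shows that a slightly longer lifespan makes failure in a region much less likely (Section~\ref{subsec-longer}). It follows that $S$ is almost determined by either half of the particles, and hence is almost constant (Section~\ref{subsec-final}).

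We use the following consequence of the growth theorem of Tessera and Tointon~\cite{TT}.

\emph{For every $D$ there are $r_0$ and $D'$ with the following property. If a connected, locally finite, vertex-transitive graph has $\vol(r)\le r^D$ for some $r\ge r_0$, then $\vol(m)\le m^{D'}$ for all $m\ge r$.}

\subsection{Cells}\label{subsec-cells}

\begin{lemma}\label{lem:geom}
There are constants $c_1\in(0,1)$ and $C_1$, depending only on $d$ and $\delta$, such that the following hold for fixed $\sigma\in(0,\delta/4]$ and $\rho\in(0,c_1\delta/4]$, and large $n$.
\begin{itemize}
\item[(i)] If $\dist(x,y)\le c_1\sigma\sqrt t$, then $\P_x(T_y\le4\sigma t)\ge c_1\sigma$.
\item[(ii)] $\rho^2N/4\le\vol(\rho\sqrt t)\le C_1N$.
\item[(iii)] $\P_x\left(\dist(x,X_j)\le2\rho\sqrt t\text{ for all }j\le m\right)\ge\left(1-C_1/(\rho^4t)\right)^m$ for all $m$.
\item[(iv)] $\vol(m)\le m^{C_1}$ for all $m\ge t$.
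\end{itemize}
\end{lemma}
\begin{proof}
By~\eqref{eq:notslow}, $p_j(o,o)\ge\delta/N$ for some $j>\delta t$. By~\eqref{eq:even}, the same bound holds for all even $j\le\delta t$. Let $s=\lfloor\sigma t\rfloor$, $L=L_s$ and $\psi_x=L(x,\cdot)$. At least half of the weight of $L^2$ is on even times, so $\|\psi_x\|^2=L^2(x,x)\ge\delta/(2N)$. By transitivity, and since $(I-P)L=(P^s-P^{2s})/s$,
\[
\frac12\sum_{x'}P(x,x')\|\psi_x-\psi_{x'}\|^2=\left(L^2(I-P)\right)(x,x)\le\frac{\max L}s\le\frac t{Ns^2}.
\]
By the triangle inequality along a geodesic,
\[
L^2(x,y)=\|\psi_x\|^2-\tfrac12\|\psi_x-\psi_y\|^2\ge\frac1N\left(\frac\delta2-\frac{dt\,\dist(x,y)^2}{s^2}\right).
\]
So $L^2(x,y)\ge\delta/(4N)$ when $\dist(x,y)\le c_1\sigma\sqrt t$. Then $g_{4s}(x,y)\ge s\delta/(4N)$, and dividing by $\kappa_t=t/N$ gives (i). The rows of $L^2$ sum to one, so taking $\sigma=\delta/4$ gives the upper bound in (ii). As $N\le t$, the theorem of~\cite{TT} with $D=3$ gives (iv).

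Let $\phi=(1-\dist(x,\cdot)/(\rho\sqrt t))_+$. Then $\mcE(\phi)\le\vol(\rho\sqrt t)/(\rho^2t)$, and~\eqref{eq:sob} with $s=t$ gives the lower bound in (ii). Moreover, $\|\phi\|^2\ge\vol(\rho\sqrt t/2)/4$. So the walk killed outside $B(x,\rho\sqrt t)$ has top eigenvalue at least $1-C_1/(\rho^4t)$. The $m$th power of this bounds the $m$-step survival probability from below, for some starting point. A surviving walk stays within $2\rho\sqrt t$ of its start, so transitivity gives (iii).
\end{proof}

Put $\sigma_1=\min(\delta,\epsilon)/4$ and $\Delta=c_1\sigma_1\sqrt t/4$. By (i) and (iii),
\begin{align}
\P_x(T_y\le\epsilon t)&\ge c\quad\text{if }\dist(x,y)\le4\Delta,\label{eq:reach}\\
\P_x\left(\dist(x,X_j)\le\Delta/4\text{ for all }j\le At\right)&\ge c.\label{eq:stay}
\end{align}
Now let $\sigma_2\le a/4$ be small. By (iii) with $\rho=\sigma_2^{1/8}$, a walk stays within $2\sigma_2^{1/8}\sqrt t$ of its start for $4\sigma_2t$ steps with probability at least $1/2$. By the strong Markov property, it travels further than $\Delta/4$ in that time with probability at most $2^{1-c\sigma_2^{-1/8}}$, where $c$ does not depend on $\sigma_2$. Fix $\sigma_2$ so small that this is less than $c_1\sigma_2/2$, and that $r=\lfloor c_1\sigma_2\sqrt t/5\rfloor\le\Delta/10$. By (i),
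\begin{equation}\label{eq:pass}
\P_x\left(T_y\le at,\ \dist(x,X_j)\le\Delta/4\text{ for all }j\le T_y\right)\ge c\quad\text{if }\dist(x,y)\le5r.
\end{equation}

Choose a maximal set of centres at mutual distances greater than $r$, and assign each vertex to a nearest centre. This partitions $V$ into \emph{cells}. A cell lies within distance $r$ of its centre and contains the ball of radius $r/2$ about it, so it has at least $cN$ vertices. Two cells are \emph{adjacent} if an edge joins them, and then any two of their vertices are within distance $5r$. A set is \emph{filled} when all its vertices are visited.

\subsection{Regions}\label{subsec-regions}
Use two layers of density $\lambda/2$, and let $\xi$ denote layer $1$ together with its walks. A cell $W$ is \emph{open} if the layer-$1$ particles starting in $W$ visit, by time $at$, all of $W$ and of the adjacent cells. Otherwise it is \emph{closed}. Cells are open independently. By~\eqref{eq:pass}, each is closed with probability at most $n^{o(1)}\re^{-c\lambda N}\le n^{-c}$. If the lifespan is at least $at$ and an open cell is filled, then so are the adjacent cells.

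Call a particle $\pi$ \emph{effective} if the following epidemic fills some cell within distance $2t$ of $\pi$. It is started from the vertices that $\pi$ visits by time $at$. It has lifespan $\lfloor at\rfloor$, and uses only the other layer-$1$ particles that start within distance $2t$ of $\pi$. Then
\begin{equation}\label{eq:eff}
\P(\text{a given particle is not effective})\le\re^{-c\sqrt{\log n}}.
\end{equation}
To see this, split layer $1$ into halves. By Lemma~\ref{lem:start}(a) with $J=\lceil\sqrt{\log n}\rceil$, the particle wakes $c\sqrt{\log n}$ particles of the first half, except with probability $\re^{-c\sqrt{\log n}}$. By~\eqref{eq:pass}, each of these independently visits at least $cN$ vertices of its own cell, with probability at least $c$. The second-half particles on those vertices then fill that cell, except with probability $n^{-c}$.

\begin{lemma}\label{lem:peierls}
Let $t\le w=\exp(o(\sqrt{\log n}))$. Let $\mcW\subseteq V$ be a random set with $\P(x\in\mcW)\le\re^{-c\sqrt{\log n}}$ for all $x$. Suppose that the events $\{x\in\mcW\}$ are independent along any set of vertices at mutual distances greater than $w$. Then, with probability at least $1-n^{-3}$, no sequence in $\mcW$ with steps at most $w$ has endpoints more than $3w\log n$ apart.
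\end{lemma}
\begin{proof}
Given such a sequence, let $y_1$ be its first term, and let $y_{j+1}$ be the term following its last visit to $B(y_j,w)$. This gives $m=\lceil\log n\rceil$ points at mutual distances greater than $w$, with consecutive distances at most $2w$. The expected number of such tuples in $\mcW$ is at most $n\,\vol(2w)^m\re^{-cm\sqrt{\log n}}$. Now use Lemma~\ref{lem:geom}(iv).
\end{proof}

Put $\ell=200At\log n$. Let $\mcG$ be the event that there is no sequence of ineffective non-planted particles whose starting points have steps at most $At$ and endpoints at least $\ell/10$ apart. Apply Lemma~\ref{lem:peierls}, with $w=4At$, to the starting points of ineffective particles. Its hypothesis holds by~\eqref{eq:eff} and the Mecke formula for Poisson processes. This gives $\P(\mcG^c)\le n^{-3}$.

A \emph{region} is a connected component, under adjacency, of the collection of cells within distance $\ell$ of a closed cell. We identify a region with the union of its cells. Say that $\xi$ is \emph{good} if every region has diameter at most $10\ell\log n$, and no closed cell is within distance $5\ell$ of $o$. Lemma~\ref{lem:peierls}, applied to the centres of closed cells with $w=3\ell$, shows that $\xi$ is good whp. For good $\xi$, each region has $n^{o(1)}$ vertices, and no region meets $U_0=B(o,\ell)$.

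\begin{lemma}\label{lem:fill}
Let $\xi$ be good. Consider the epidemic started from $U_0$ that uses all of layer $1$ and some of layer $2$, with individual lifespans in $[at,At]$. Suppose that the particles used contain no sequence of the kind excluded by $\mcG$. If the epidemic visits a vertex $x$ at distance more than $\ell/2$ from all closed cells, then it fills $B(x,\ell/8)$.
\end{lemma}
\begin{proof}
The epidemic fills $B(o,4\ell)$ through open cells, so we may assume $\dist(o,x)>2\ell$. Take a chain of particles leading from $U_0$ to $x$. Consider its longest final part whose starting points all lie in $B(x,\ell/8)$. The endpoints of this part are at least $\ell/8-2At\ge\ell/10$ apart, so it contains an effective particle. Hence some cell meeting $B(x,\ell/4)$ is filled. All cells meeting that ball are open, so they are all filled.
\end{proof}

The \emph{reduced epidemic} is started from $U_0$. It uses layer $1$, and only those layer-$2$ particles that start in a region. Suppose that $\xi$ is good, that $\mcG$ holds and that the planted particle is effective. These events hold whp. Then, for every lifespan in $[at,At]$,
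\begin{equation}\label{eq:reduced}
\text{the reduced epidemic and the frog model visit the same set.}
\end{equation}
Indeed, the frog model fills a cell near $o$, and hence fills $U_0$. Conversely, $U_0$ contains the path of the planted particle. If the reduced epidemic visits the starting point of an omitted particle, then by Lemma~\ref{lem:fill} it visits the whole path of that particle.

\subsection{Longer lives in one region}\label{subsec-longer}
Let $u\ge at$ be an integer such that $u'=u+\lceil\epsilon t\rceil\le At$. Fix a good $\xi$. In the reduced epidemic, give layer $1$ the lifespan $u$. In each region, give all layer-$2$ particles one common lifespan, either $u$ or $u'$.

Fix a region $Q$. Let $\mcF_Q$ record $\xi$, the layer-$2$ particles starting outside $Q$, and the lifespans in the other regions. Let $q_Q$ and $q'_Q$ be the conditional probabilities, given $\mcF_Q$, that $V$ is not filled when the lifespan in $Q$ is $u$ and $u'$ respectively. Let $\mcG_Q\supseteq\mcG$ be defined like $\mcG$, but ignoring the layer-$2$ particles that start in $Q$. It is determined by $\mcF_Q$.

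\begin{lemma}\label{lem:key}
There is a deterministic sequence $\theta=\theta_n\to0$ such that, on $\mcG_Q$, either $q_Q=q'_Q=1$ or $q'_Q\le\theta q_Q$.
\end{lemma}
\begin{proof}
Condition on $\mcF_Q$, and call the layer-$2$ particles starting in $Q$ \emph{local}. Let $V_0$ and $V_1$ be the sets visited without the local particles, starting from $U_0$ and from $U_0\cup Q$ respectively.

If $V_0\cap Q=\emptyset$, then no local particle is woken, and $q_Q=q'_Q=1$. Next, a cell that is adjacent to $Q$ and not in $Q$ is further than $\ell$ from all closed cells. So $V_1$ contains, through open cells, every vertex within distance $At$ of $Q$. Thus no local particle leaves $V_1$, and $V_1\ne V$ also implies $q_Q=q'_Q=1$.

Assume from now on that $V_0\cap Q\ne\emptyset$ and $V_1=V$. Then $V$ is filled if and only if $Q$ is filled. The set $V_0$ is connected, so it contains a vertex $y\in Q$ that has a neighbour outside $Q$. By Lemma~\ref{lem:fill}, $B(y,\ell/8)\subseteq V_0$.

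Fix $v\in Q$, and let $\mcI(v)$ be its susceptibility set when the local lifespan is $u$. Condition on $\mcI(v)=Y$, where $Y$ is such that $v$ is not visited. Then $Y\cap V_0=\emptyset$. The event $\{\mcI(v)=Y\}$ says that the particles starting in $Y$ lead from every vertex of $Y$ to $v$, and that no other particle hits $Y$. So the local particles starting outside $Y$ now form the original Poisson process, restricted to the walks with $T_Y>u$.

Take a path of adjacent cells $W_0,W_1,\dots$ in $Q$, leading from the cell of $y$ to the cell of $v$. Let $i$ be the first index with $\dist(W_i,Y)\le2\Delta$. Then $i\ge1$, and $\dist(W_j,Y)\ge\Delta$ for all $j\le i$.

Let $j<i$, $x\in W_j$ and $z\in W_{j+1}$. Applying~\eqref{eq:pass}, and then~\eqref{eq:stay} from $z$, gives
\[
\P_x(T_z\le u,\ T_Y>u)\ge c.
\]
Each $x\in W_i$ is within distance $3\Delta$ of $Y$. Applying~\eqref{eq:stay}, and then~\eqref{eq:reach} at time $u$, gives
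\[
\P_x(u<T_Y\le u')\ge c.
\]
Each cell has at least $cN$ vertices, and $\lambda N\sim\log n$. So, except with conditional probability $(|Q|+1)n^{-c}$, the local particles of $W_j$ fill $W_{j+1}$ for every $j<i$, and some local particle of $W_i$ hits $Y$ by time $u'$. As $W_0\subseteq V_0$, the vertex $v$ is then visited when the local lifespan is $u'$.

Thus $v$ is unvisited under the longer lifespan with probability at most $(|Q|+1)n^{-c}q_Q$. Sum over $v\in Q$, and recall that $|Q|=n^{o(1)}$.
\end{proof}

\begin{lemma}\label{lem:cond}
For fixed $\eta>0$, and $u=u_n$ and $u'$ as above,
\[
\P\left(\P(S\le u\mid\xi)\ge\eta\ \text{ and }\ \P(S\le u'\mid\xi)\le1-\eta\right)\to0.
\]
\end{lemma}
\begin{proof}
Let each region have lifespan $u'$ with probability $z$, independently, and $u$ otherwise. Let $\varphi(z)$ be the probability, given $\xi$, that the reduced epidemic does not fill $V$. Write $\E_z$ for the corresponding expectation, and put $\bar q_Q=(1-z)q_Q+zq'_Q$. The regions are independent given $\xi$. So Russo's formula~\cite{Rus} and the Efron--Stein inequality~\cite{ES} give
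\[
-\varphi'(z)=\sum_Q\E_z[q_Q-q'_Q],\qquad\varphi(z)(1-\varphi(z))\le\sum_Q\E_z[\bar q_Q(1-\bar q_Q)].
\]
In both alternatives of Lemma~\ref{lem:key}, $\bar q_Q(1-\bar q_Q)\le(1-z+\theta)(q_Q-q'_Q)/(1-\theta)$. Hence, for good $\xi$,
\begin{equation}\label{eq:diff}
\varphi(z)(1-\varphi(z))\le-\frac{1-z+\theta}{1-\theta}\varphi'(z)+n\P(\mcG^c\mid\xi).
\end{equation}
The last term tends to zero in probability.

By~\eqref{eq:reduced} and monotonicity, $\varphi(0)\le\P(S>u\mid\xi)+o(1)$ and $\varphi(1)\ge\P(S>u'\mid\xi)-o(1)$, where the error terms tend to zero in probability. Consider the event in the statement. Apart from a set of vanishing probability, $\varphi$ takes values in $[\eta/2,1-\eta/2]$ there, and~\eqref{eq:diff} integrates to
\[
1\ge\varphi(0)-\varphi(1)\ge\frac{\eta^2}8(1-\theta)\log\frac{1+\theta}\theta.
\]
This is impossible for large $n$, since $\theta\to0$.
\end{proof}

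\subsection{Proof of Theorem~\ref{thm-conc}}\label{subsec-final}
Continue to assume~\eqref{eq:notslow}. Fix $\eta\in(0,1/2)$, and let $u$ be the least integer with $\P(S\le u)\ge\eta$. By Lemma~\ref{lem:order}, $at\le u\le(A-1)t$ for large $n$. Put $u'=u+\lceil\epsilon t\rceil$ and $u''=u'+\lceil\epsilon t\rceil$. Let $\xi_1$ and $\xi_2$ denote the two layers, which are independent and identically distributed.

The event $E=\{\P(S\le u\mid\xi_1)\ge\eta/2\}$ has probability at least $\eta/2$. Lemma~\ref{lem:cond}, with an arbitrarily small parameter, shows that $\P(E\cap\{S>u'\})\to0$. Since $E$ is independent of $\xi_2$,
\[
\P(S\le u'\mid\xi_2)\ge\P(E)-\P(E\cap\{S>u'\}\mid\xi_2)\ge\eta/3\quad\text{whp}.
\]
Apply Lemma~\ref{lem:cond} again, with the layers exchanged. This gives $\P(S\le u'')\to1$. Therefore
\[
\P\left(u\le S\le u+2\lceil\epsilon t\rceil\right)\ge1-\eta-o(1).
\]
The median $m_n$ of $S$ lies in this interval for large $n$. As $\eta$ and $\epsilon$ are arbitrary, $(S-m_n)/t\convp0$. By Lemma~\ref{lem:order}(b), $m_n\ge at$ and $\E[S]=m_n+o(t)$. Hence $S/\E[S]\convp1$.

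Now consider an arbitrary sequence $(G_n)$ as in the theorem. Every subsequence has a further subsequence of constant degree along which either~\eqref{eq:slow} holds, or~\eqref{eq:notslow} holds for some $\delta$. In the first case $S/\E[S]\convp1$ by Theorem~\ref{thm-sharp}, and in the second by the argument just given. So the convergence holds along the whole sequence. \qed

\section{Discussion}\label{sec-disc}

We have shown that the susceptibility is concentrated on vertex-transitive graphs of bounded degree. Susceptibility sets entered in two ways. They have a threshold representation, which allows a comparison with independent edges. They also specify exactly which particles are missing when the epidemic is stuck.

Three questions remain. The first is to remove the bound on the degree. Lemma~\ref{lem:geom} uses that walks started at neighbouring vertices soon have similar laws, and this can fail when the degree is comparable to $t$. The second is to allow smaller densities, down to $\lambda\gg1/n$. In Section~\ref{sec-notslow} the restriction comes from balancing~\eqref{eq:eff} against the volume of a ball of radius $t$. The third is to find the asymptotics of $\E[S]$ under~\eqref{eq:notslow}, where we expect a competition between unvisited vertices and bottlenecks.

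\end{document}
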